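\documentclass[12pt,a4paper,reqno]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,setspace,natbib,titlesec}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\lx}{\underline{x}}
\newcommand{\ux}{\overline{x}}
\newcommand{\lz}{\underline{z}}

\begin{document}

\title{Feasible Search Behavior: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent inspects heterogeneous options one at a time, at a cost, and each inspection yields a noisy signal. \citet{sato2026} show that the inspection probabilities consistent with some information structure form a polytope with explicit vertices, and that one welfare-minimizing information structure generates all of it. We give a short proof of their theorem under the same assumptions. Every optimal search strategy satisfies two linear inequalities for each set of options. One follows from the sign of a covariance, and the other from a union bound. Summation by parts then identifies the vertices. The argument never optimizes over information structures, and it covers arbitrary tie-breaking.

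\medskip
\noindent\textbf{Keywords:} Search, information acquisition, Pandora's problem.
\end{abstract}

\onehalfspacing

\section{Introduction}\label{sec:introduction}

When search is costly, the quality of information matters twice. It determines what an agent believes after an inspection, and it determines which inspections she finds worthwhile. An analyst who does not know the information structure therefore knows neither the order of search nor the point at which it ends.

\citet{sato2026} determine what can still be predicted. In the ordered search model of \citet{weitzman1979}, they let the signal about each option be arbitrary and ask which vectors of inspection probabilities can arise. Their main theorem says that these vectors form a polytope and lists its vertices. It also exhibits one information structure that generates the whole polytope and leaves the agent with the lowest possible payoff.

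The difficult part of the theorem is to show that no other information structure can prolong search beyond this polytope. The original proof does so by solving an information design problem jointly over signals and search orders. It reduces to finite supports, proves a derivative inequality by induction, reduces further to binary supports, and then modifies an optimal profile until its reservation values line up. This step alone takes six lemmas and a concluding case analysis.

This paper replaces that step with a covariance inequality. We fix an arbitrary information structure and an arbitrary optimal strategy, and we bound the expected search expenditure on any set of options. The bound holds because a long search is bad news: the more options the agent inspects, the lower is the best effective value among them. A union bound gives a companion inequality in the other direction. The claimed vertices make these inequalities tight, and the theorem follows.

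The approach has two side benefits. It needs no separate treatment of mixed strategies or of search orders that depend on past observations. It also describes the polytope by explicit inequalities for asymmetric options, which \citet[Proposition 3]{sato2026} do for symmetric ones.

\subsection{Related Literature}

The closest work is \citet{sato2026}, to whom the model and the theorem are due. We take from them the extremal information structure, the strategies that attain the vertices, the welfare argument, and the index by which options are sorted. Our use of Markov's inequality corresponds to their Lemma 1. Our upper inequalities are equivalent to the bound in their Theorem A.1, which is the outcome of their information design problem. The contribution here is the direct proof of the inequalities. We do not assume any of their results, and we know of no other proof of their theorem.

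Our accounting uses the effective values of \citet{kleinberg2016}, \citet{armstrong2017}, and \citet{choi2018}. In particular, the device of replacing a search cost by the excess of a value over its reservation value is the amortization of \citet{kleinberg2016}. \citet{sato2026} use effective values in their extensions to choice behavior, but not for their main theorem. For a recent account of Pandora's rule and its proofs, see \citet{choi2026}.

Describing attainable performance by one inequality per subset is the achievable-region method of stochastic scheduling; see \citet{bertsimas1996}. The passage from such inequalities to vertices is the greedy argument of \citet{edmonds1970}. Polytopes of this kind, with the telescoping products that appear below, arise in sequential testing and in the scheduling of unreliable jobs \citep{kodialam2001,condon2009,agnetis2009}. There, each step ends the process with a given probability. Here that probability varies with the information structure, and the covariance argument is what controls it. Our lower inequalities use the same union bound as the necessity half of \citet{border1991}.

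Section \ref{sec:model} sets up the model, Section \ref{sec:results} states the theorem and explains the argument, and Section \ref{sec:conclusion} concludes. Appendix \ref{sec:appendixa} contains the proof. Appendix \ref{sec:appendixb} verifies the standard form of Pandora's rule that we use.

\section{Model}\label{sec:model}

We keep the setting and notation of \citet{sato2026}. A risk-neutral agent, \textit{Pandora}, faces a set $N=\{1,\dots,n\}$ of \textit{boxes}, where $n\geq 2$. The reward in box $i$ is $\ux$ with probability $\lambda_i\in(0,1)$ and $\lx$ otherwise, where $0\leq\lx<\ux\leq 1$. Its mean is $\mu_i=\lambda_i\ux+(1-\lambda_i)\lx$. Opening the box costs $c_i$, with $0<c_i<\lambda_i(\ux-\lx)$.

Opening box $i$ reveals a posterior mean $y_i$, which we call its \textit{value}. Values are independent across boxes. Because rewards are binary, an information structure for box $i$ amounts to a CDF $F_i$ for $y_i$ with support in $[\lx,\ux]$ and mean $\mu_i$. A profile $F=(F_1,\dots,F_n)$ of such CDFs is \textit{feasible}.

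Pandora opens boxes one at a time, each at most once, and must finish by taking one of the opened boxes. She maximizes the expected value of that box minus the costs paid. Her decisions may depend on everything she has seen and on a private randomization device. We write $O$ for the random set of boxes that she opens. Whether she opens box $i$, and which boxes she opens before it, are determined by the other values and by her device. They are therefore independent of $y_i$.

The \textit{search behavior} of a strategy is the vector $v$ with $v_i=\mP(i\in O)$. A profile $F$ \textit{induces} $v$ if $v$ is the search behavior of some strategy that is optimal under $F$. The set of search behaviors induced by feasible profiles is denoted by $V^*$.

\subsection{Pandora's Rule}\label{sec:rule}

Given $F$, the \textit{reservation value} $z_i$ and the \textit{effective value} $w_i$ of box $i$ are defined by
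\[
\mE(y_i-z_i)^+=c_i,\qquad w_i=\min\{y_i,z_i\}.
\]
Put $W=\max_i w_i$, $\lz_i=\mu_i-c_i$, and $\lz=\max_i\lz_i$. Since $w_i=y_i-(y_i-z_i)^+$, every feasible profile satisfies
\begin{equation}\label{eq:mean}
z_i\geq\mE w_i=\lz_i>\lx
\qquad\text{and}\qquad
\mE W\geq\lz.
\end{equation}
In particular, $\lx\leq w_i\leq\ux$ and $\lx<\lz<\ux$.

A strategy is optimal if and only if, with probability one, it obeys \textit{Pandora's rule} \citep{weitzman1979}:\footnote{\citet{sato2026} also start from this characterization. Since we need it in both directions and in the presence of ties, Appendix \ref{sec:appendixb} recalls a proof.}
\begin{itemize}
\item[$\square$] \textsc{Selection Rule:} Box $i$ is opened only if $z_i$ is at least as high as every value seen so far and every reservation value of a closed box.
\item[$\square$] \textsc{Stopping Rule:} Search ends only if the best value seen is at least as high as every reservation value of a closed box. A box with that best value is then taken.
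\end{itemize}

\section{Feasible Search Behaviors}\label{sec:results}

We maintain the parametric assumption of \citet{sato2026}.

\begin{assumption}\label{assum:regularity}
$\lz\leq\ux-c_i/\lambda_i$ for every box $i$.
\end{assumption}

Define $p_i$ and $q_i$ by
\[
1-p_i=\frac{c_i}{\ux-\lz},\qquad 1-q_i=\frac{\lz_i-\lx}{\lz-\lx}.
\]
These definitions give
\begin{equation}\label{eq:average}
(1-q_i)(\lz-\lx)+(1-p_i)(\ux-\lz)=\mu_i-\lx=\lambda_i(\ux-\lx).
\end{equation}
Thus $\lambda_i$ is an average of $1-q_i$ and $1-p_i$ with positive weights. Assumption \ref{assum:regularity} says that $1-p_i\leq\lambda_i$, so $\lambda_i\leq 1-q_i$, and hence $0\leq q_i\leq p_i<1$. Throughout, $b$ is a fixed box with $\lz_b=\lz$. It satisfies $q_b=0$.

Let $\overline F_i$ place probabilities $q_i$, $p_i-q_i$, and $1-p_i$ on $\lx$, $\lz$, and $\ux$, respectively. For a permutation $\pi$ of $N$ and a threshold $m\in\{0,\dots,n\}$, define the vector $v^{\pi,m}$ by
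\[
v^{\pi,m}_{\pi(k)}=
\begin{cases}
\prod_{j<k}p_{\pi(j)}&\text{if }k\leq m,\\[2pt]
\prod_{j<k}q_{\pi(j)}&\text{if }k>m.
\end{cases}
\]
Empty products equal one, so the thresholds $0$ and $1$ give the same vector. When $\pi$ is the identity we write $v^m$. This is the vector $(\overline v_1,\dots,\overline v_m,\underline v_{m+1},\dots,\underline v_n)$ of \citet{sato2026}. As in their paper, a \textit{vertex} of a set is the unique maximizer of some linear function over it, and a \textit{polytope} is the convex hull of its finitely many vertices.

\begin{theorem}[\citealp{sato2026}]\label{thm:main}
Under Assumption \ref{assum:regularity}, the following hold.
\begin{enumerate}
\item[(i)] $V^*$ is a polytope whose vertices are exactly the vectors $v^{\pi,m}$. A vector $v$ with $v_1\geq\dots\geq v_n$ is a vertex if and only if $v=v^m$ for some $m\in N$.
\item[(ii)] The profile $\overline F$ is feasible, gives every box the reservation value $\lz$, and induces every point of $V^*$.
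\item[(iii)] Pandora's optimal expected payoff is $\lz$ under $\overline F$, and at least $\lz$ under every feasible profile.
\end{enumerate}
\end{theorem}

We obtain the theorem together with a description of $V^*$ by inequalities.

\begin{proposition}\label{prop:inequalities}
Under Assumption \ref{assum:regularity}, a vector $v\in\mR^n$ belongs to $V^*$ if and only if, for every $S\subseteq N$,
\begin{align}
\sum_{i\in S}(1-p_i)v_i&\leq 1-\prod_{i\in S}p_i,\label{eq:upper}\tag{U}\\
\sum_{i\in S}(1-q_i)v_i&\geq\prod_{i\notin S}q_i.\label{eq:lower}\tag{L}
\end{align}
\end{proposition}

Under $\overline F$, the inequalities have a simple meaning. Opening box $i$ reveals $\ux$ with probability $1-p_i$, and this ends the search. So the left side of \eqref{eq:upper} is the probability that Pandora finds the value $\ux$ in $S$, while the right side is the probability that it is there to be found. Similarly, \eqref{eq:lower} reflects that she searches until she sees a value of at least $\lz$. If no box outside $S$ has one, she must find one in $S$.

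The explanation of \eqref{eq:upper} does not carry over to other profiles, under which Pandora may continue past box $i$ with conditional probability above $p_i$. For example, let $\lx=0$, $\ux=1$, $(\mu_1,\mu_2,\mu_3)=(0.5,0.3,0.3)$, and $c_i=0.1$, so that $p_i=5/6$. Suppose every value is either $0.2$ or $1$. Then $z_1>z_2=z_3=0.2$, and it is optimal to open the boxes in order until the value $1$ appears. Having opened box $2$, Pandora continues with probability $7/8>p_2$. Search therefore cannot be bounded one box at a time.

The proof in Appendix \ref{sec:appendixa} bounds it in the aggregate instead. Each search cost is charged to the excess $(y_i-z_i)^+$. Only the last box opened can have a positive excess, and that excess is at most $\ux-W$. This gap averages at most $\ux-\lz$, and it is large in exactly those realizations where few boxes stay closed. The resulting covariance has the sign needed for \eqref{eq:upper}.

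\section{Conclusion}\label{sec:conclusion}

The characterization of feasible search behavior follows from two families of inequalities that can be checked for one information structure at a time. Their proofs use only the independence, means, and range of the values, together with $p_i\geq 0$. They therefore remain necessary for non-binary priors on $[\lx,\ux]$ with the same means. Binary rewards matter only because they make $\overline F$ feasible. We have not revisited the extensions of \citet{sato2026} to choice behavior and price competition.

\titleformat{\section}{\Large\bfseries}{Appendix \thesection:}{0.5em}{}
\appendix

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:inequalities}}\label{sec:appendixa}

In the first three lemmas, fix a feasible profile and a strategy that obeys Pandora's rule, with search behavior $v$. Events of probability zero are ignored. We begin with some familiar consequences of the rule.

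\begin{lemma}\label{lem:rule}
\textup{(a)} $z_i\geq W$ if $i\in O$, and $z_i\leq W$ if $i\notin O$.
\textup{(b)} If $i\in O$ and $y_i>z_i$, then $i$ is the last box opened and $z_i=W$.
\textup{(c)} Some $i\in O$ has $w_i=W$.
\end{lemma}

\begin{proof}
Let $\ell$ be the last box opened. When it was opened, all values seen and all reservation values of closed boxes were at most $z_\ell$. Hence $W\leq z_\ell\leq z_i$ for $i\in O$, and $y_i\leq z_\ell\leq z_i$ for $i\in O\setminus\{\ell\}$. If $y_\ell>z_\ell$, then $w_\ell=z_\ell$, so $W=z_\ell$. This proves (b) and the first half of (a).

Let $h$ be the box taken, and let $j\notin O$. Then $y_h\geq z_j$ by the stopping rule and $z_h\geq z_j$ by the selection rule. Thus $w_h\geq z_j\geq w_j$, which proves (c) and the second half of (a).
\end{proof}

The next lemma takes the place of the information design problem.

\begin{lemma}\label{lem:upper}
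Inequality \eqref{eq:upper} holds for every $S\subseteq N$.
\end{lemma}

\begin{proof}
As the search unfolds, track the product of $p_j$ over the boxes $j\in S$ that are still closed. Let $R_i$ be this product just after box $i$ is opened, and let $R=\prod_{j\in S\setminus O}p_j$ be its final value. Opening $i\in S$ raises the product from $p_iR_i$ to $R_i$, so
\begin{equation}\label{eq:telescope}
\sum_{i\in S\cap O}(1-p_i)R_i=R-\prod_{j\in S}p_j.
\end{equation}
We claim that
\begin{align}
\mE\sum_{i\in S\cap O}c_i(1-R_i)
&=\mE\sum_{i\in S\cap O}(y_i-z_i)^+(1-R_i)\notag\\
&\leq\mE\bigl[(\ux-W)(1-R)\bigr]\notag\\
&\leq(\ux-\mE W)(1-\mE R)
\;\leq\;(\ux-\lz)(1-\mE R).\label{eq:covariance}
\end{align}
The equality holds because $\mathbf 1\{i\in O\}(1-R_i)$ is independent of $y_i$. For the first inequality, Lemma \ref{lem:rule}(b) shows that at most one term of the sum is nonzero, and that this term has $R_i=R$ and $y_i-z_i\leq\ux-W$.

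The second inequality says that $\operatorname{Cov}(W,R)\leq 0$. To see this, take an independent copy $(W',O',R')$ of $(W,O,R)$. If $W>W'$, Lemma \ref{lem:rule}(a) gives
\[
O\subseteq\{i:z_i\geq W\}\subseteq\{i:z_i>W'\}\subseteq O',
\]
and so $R\leq R'$. By symmetry, $(W-W')(R-R')\leq 0$ always, and the expectation of this product is $2\operatorname{Cov}(W,R)$. The last inequality is \eqref{eq:mean}.

Now divide \eqref{eq:covariance} by $\ux-\lz$, which turns $c_i$ into $1-p_i$, and add the expectation of \eqref{eq:telescope}. The terms involving $R_i$ and $R$ cancel, leaving \eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:lower}
Inequality \eqref{eq:lower} holds for every $S\subseteq N$.
\end{lemma}

\begin{proof}
Call box $i$ \textit{good} if $w_i\geq\lz$ or $i=b$. Box $i$ is good with probability at most $1-q_i$. For $i=b$ this holds because $q_b=0$. For $i\neq b$ it is Markov's inequality for $w_i-\lx\geq 0$, whose mean is $\lz_i-\lx$.

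Pandora always opens a good box. Indeed, if $b\notin O$, then $W\geq z_b\geq\lz$ by Lemma \ref{lem:rule}(a) and \eqref{eq:mean}, and Lemma \ref{lem:rule}(c) supplies one. Whether box $i$ is good depends only on $y_i$, so independence and the union bound give
\begin{align*}
\prod_{i\notin S}q_i
&\leq\mP(\text{no box outside $S$ is good})\\
&\leq\mP(\text{some good box in $S$ is opened})
\leq\sum_{i\in S}(1-q_i)v_i.\qedhere
\end{align*}
\end{proof}

Let $P$ be the set of vectors that satisfy \eqref{eq:upper} and \eqref{eq:lower} for all $S$. We have shown that $V^*\subseteq P$. We next check, as \citet{sato2026} do, that the candidate vertices are attained.

\begin{lemma}\label{lem:attain}
The profile $\overline F$ is feasible, all of its reservation values equal $\lz$, and it induces every $v^{\pi,m}$.
\end{lemma}

\begin{proof}
By \eqref{eq:average}, $\overline F_i$ has mean $\mu_i$. Moreover, $\mE(y_i-\lz)^+=(1-p_i)(\ux-\lz)=c_i$, so $z_i=\lz$. Let Pandora search in the order $\pi$ and take a best box when she stops. For $k\leq m$, she opens the $k$th box exactly when all earlier values are at most $\lz$. For $k>m$, she opens it exactly when all earlier values are strictly below $\lz$. Each of these conditions implies the previous ones, so they define a strategy. It obeys Pandora's rule, and its search behavior is $v^{\pi,m}$.
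\end{proof}

The last lemma is the greedy argument, applied from both ends of the order.

\begin{lemma}\label{lem:greedy}
Each $v^{\pi,m}$ is a vertex of $P$. Every linear function is maximized over $P$ at some $v^{\pi,m}$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:upper}--\ref{lem:attain} give $v^{\pi,m}\in P$. Fix $m$, relabel the boxes so that $\pi$ is the identity, and put
\[
A_k(v)=\sum_{j\leq k}(1-p_j)v_j\quad(k\leq m),
\qquad
A_k(v)=-\sum_{j\geq k}(1-q_j)v_j\quad(k>m).
\]
At $v=v^m$ these sums telescope. They equal $1-\prod_{j\leq k}p_j$ for $k\leq m$ and, because $\prod_{j\in N}q_j=0$, they equal $-\prod_{j<k}q_j$ for $k>m$. Hence \eqref{eq:upper} for $S=\{1,\dots,k\}$ and \eqref{eq:lower} for $S=\{k,\dots,n\}$ read
\begin{equation}\label{eq:tight}
A_k(v)\leq A_k(v^m)\qquad\text{for all }v\in P\text{ and }k\in N.
\end{equation}
The numbers $A_1(v),\dots,A_n(v)$ determine $v$, since $p_j,q_j<1$. Therefore $v^m$ is the unique maximizer of $\sum_kA_k$ over $P$.

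Now take any $r\in\mR^n$. Let $\rho_j=r_j/(1-p_j)$ if $r_j\geq 0$, and $\rho_j=r_j/(1-q_j)$ if $r_j<0$. Relabel the boxes and choose $m$ so that $\rho_1\geq\dots\geq\rho_m\geq 0>\rho_{m+1}\geq\dots\geq\rho_n$. Summation by parts gives
\[
r\cdot v=\sum_{k<m}(\rho_k-\rho_{k+1})A_k(v)+\rho_mA_m(v)-\rho_{m+1}A_{m+1}(v)+\sum_{k>m+1}(\rho_{k-1}-\rho_k)A_k(v),
\]
where terms with an index outside $N$ are omitted. Every $A_k$ has a nonnegative coefficient, so \eqref{eq:tight} shows that $v^m$ maximizes $r\cdot v$ over $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:inequalities}]
Let $K$ be the convex hull of the vectors $v^{\pi,m}$, and let $\overline V$ be the set of search behaviors that $\overline F$ induces. Then
\[
K\subseteq\overline V\subseteq V^*\subseteq P\subseteq K.
\]
The first two inclusions follow from Lemma \ref{lem:attain}, since a mixture of optimal strategies is optimal. The third is Lemmas \ref{lem:upper} and \ref{lem:lower}. The fourth follows from Lemma \ref{lem:greedy}, because a point of $P\setminus K$ could be strictly separated from $K$ by a linear function. The four sets thus coincide, which proves Proposition \ref{prop:inequalities} and (ii).

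Every vertex of $K$ is one of the points $v^{\pi,m}$, and each of these is a vertex by Lemma \ref{lem:greedy}. This proves the first sentence of (i). For the second, note that $0\leq q_j\leq p_j<1$. Hence the coordinates of $v^{\pi,m}$, read in the order $\pi$, decrease strictly while positive and stay at zero once they reach it. In particular, each $v^m$ is nonincreasing. Conversely, suppose that $v^{\pi,m}$ is nonincreasing and has $t$ positive coordinates. Then $\pi(k)=k$ for $k\leq t$. The first $t+1$ coordinates in the order $\pi$ depend only on $m$ and $\pi(1),\dots,\pi(t)$. So $v^m$ has the same first $t$ coordinates, followed by zeros if $t<n$. That is, $v^{\pi,m}=v^m$, and we may take $m\geq 1$.

For (iii), opening box $b$ and taking it yields $\mu_b-c_b=\lz$ under every feasible profile. Under $\overline F$, all reservation values equal $\lz$, and $y_b\geq\lz$ because $q_b=0$. This strategy then obeys Pandora's rule, so it is optimal.
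\end{proof}

\section{Pandora's Rule with Ties}\label{sec:appendixb}

For completeness, we derive the characterization in Section \ref{sec:rule} by the method of \citet{kleinberg2016}. Consider any strategy, and let $h$ be the box taken. Since the event $\{i\in O\}$ is independent of $y_i$, the expected payoff is
\[
\mE\Bigl[y_h-\sum_{i\in O}(y_i-z_i)^+\Bigr]
=\mE\Bigl[w_h-\sum_{i\in O\setminus\{h\}}(y_i-z_i)^+\Bigr]\leq\mE W.
\]
Equality holds if and only if, with probability one,
\begin{equation}\label{eq:equality}
w_h=W\qquad\text{and}\qquad w_i=y_i\ \text{ for all }i\in O\setminus\{h\}.
\end{equation}

Suppose that the strategy obeys the rule, so that Lemma \ref{lem:rule} applies. If an opened box has $y_i>z_i$, then it is the last one, its value exceeds all earlier values, and $w_i=W$. It is taken, so \eqref{eq:equality} holds. Otherwise $w_i=y_i$ for all $i\in O$, and \eqref{eq:equality} follows from Lemma \ref{lem:rule}(c). Thus the rule is optimal, and every optimal strategy satisfies \eqref{eq:equality}.

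Conversely, suppose that an optimal strategy violates the rule at some stage with positive probability. Since $c_j>0$, each box has $\mP(y_j>z_j)>0$. By independence, there is positive probability that the violation occurs and that every box closed just before it has $y_j>z_j$, hence $w_j=z_j$. Consider this event. If the violation is to open box $i$, then \eqref{eq:equality} forces $h=i$ and $W=z_i$. Yet some closed box has $w_j=z_j>z_i$, or some earlier box has $w_j=y_j>z_i$. If the violation is to stop and take $h$, then some closed box has $w_j=z_j>y_h$, or some other opened box has $w_j=y_j>y_h$. Every case contradicts $w_h=W$.

\singlespacing
\begin{thebibliography}{99}

\bibitem[Agnetis et~al.(2009)]{agnetis2009}
Agnetis, A., P. Detti, M. Pranzo, and M.~S. Sodhi (2009): ``Sequencing Unreliable Jobs on Parallel Machines,'' \textit{Journal of Scheduling}, 12, 45--54.

\bibitem[Armstrong(2017)]{armstrong2017}
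Armstrong, M. (2017): ``Ordered Consumer Search,'' \textit{Journal of the European Economic Association}, 15, 989--1024.

\bibitem[Bertsimas and Ni\~no-Mora(1996)]{bertsimas1996}
Bertsimas, D. and J. Ni\~no-Mora (1996): ``Conservation Laws, Extended Polymatroids and Multiarmed Bandit Problems: A Polyhedral Approach to Indexable Systems,'' \textit{Mathematics of Operations Research}, 21, 257--306.

\bibitem[Border(1991)]{border1991}
Border, K.~C. (1991): ``Implementation of Reduced Form Auctions: A Geometric Approach,'' \textit{Econometrica}, 59, 1175--1187.

\bibitem[Choi(2026)]{choi2026}
Choi, M. (2026): ``Understanding Pandora's Rule: Why It Works and When It Works,'' arXiv:2612.02097.

\bibitem[Choi et~al.(2018)]{choi2018}
Choi, M., A.~Y. Dai, and K. Kim (2018): ``Consumer Search and Price Competition,'' \textit{Econometrica}, 86, 1257--1281.

\bibitem[Condon et~al.(2009)]{condon2009}
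Condon, A., A. Deshpande, L. Hellerstein, and N. Wu (2009): ``Algorithms for Distributional and Adversarial Pipelined Filter Ordering Problems,'' \textit{ACM Transactions on Algorithms}, 5(2).

\bibitem[Edmonds(1970)]{edmonds1970}
Edmonds, J. (1970): ``Submodular Functions, Matroids, and Certain Polyhedra,'' in \textit{Combinatorial Structures and Their Applications}, Gordon and Breach, 69--87.

\bibitem[Kleinberg et~al.(2016)]{kleinberg2016}
Kleinberg, R., B. Waggoner, and E.~G. Weyl (2016): ``Descending Price Optimally Coordinates Search,'' in \textit{Proceedings of the 2016 ACM Conference on Economics and Computation}, 23--24.

\bibitem[Kodialam(2001)]{kodialam2001}
Kodialam, M.~S. (2001): ``The Throughput of Sequential Testing,'' in \textit{Integer Programming and Combinatorial Optimization}, Springer, 280--292.

\bibitem[Sato and Shirakawa(2026)]{sato2026}
Sato, H. and R. Shirakawa (2026): ``Feasible Search Behavior,'' arXiv:2609.16431.

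\bibitem[Weitzman(1979)]{weitzman1979}
Weitzman, M.~L. (1979): ``Optimal Search for the Best Alternative,'' \textit{Econometrica}, 47, 641--654.

\end{thebibliography}

\end{document}
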